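# A short proof that the ω-rule is Π¹₁-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intrigila and Statman proved that the λβ-calculus with the ω-rule is Π¹₁-complete. We give a short proof from textbook facts, with no ordinals and no normal forms for infinitary derivations. We determine when two runs of one simple loop are provably equal, and deduce that provable equations are effectively closed under both number quantifiers. The recursion theorem then gives completeness.

## 1. Introduction

The theory λω is the least equivalence relation ≃ on λ-terms that contains β-conversion, is compatible with application and abstraction, and is closed under the **ω-rule**:

$$MZ\simeq NZ\text{ for every closed }Z\quad\Longrightarrow\quad M\simeq N.$$

It contains η-conversion.

**Theorem** (Intrigila–Statman [6]). *The set of pairs $(M,N)$ of closed terms with $M\simeq N$ is $\Pi^1_1$-complete under many-one reductions.*

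**Previous work.** Plotkin [8] showed that λω is strictly larger than βη-conversion, and Barendregt conjectured the theorem in 1975 [2]. Intrigila and Statman first proved $\Pi^0_2$-hardness [4], then the analogous theorem for $\mathcal H\omega$ [5], and finally the theorem itself [6].

Theirs is the only proof I know of. It assigns ordinals to infinitary derivations and uses two normal forms for them: the canonical proofs of [6] and the cascaded proofs of [4]. With these it analyses modified Plotkin terms and cofinal reduction sequences, tracking the ordinal of a derivation while descending a tree.

**What is new.** The contribution is a simpler proof. Put

$$W\equiv\lambda wfx.\,wwf(fx),\qquad L\equiv WW,$$

so that $LFX$ reduces to $LF(FX)$. Write $F^nX$ for $F(\cdots(FX)\cdots)$. The proof has three steps.

1. **An orbit lemma** (§4). For closed terms, $LFX\simeq LFY$ if and only if $F^mX\simeq F^nY$ for some $m,n$. We prove this by exhibiting a set of terms invariant under ≃.
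2. **Quantifiers** (§5). The orbit lemma gives explicit equations expressing the disjunction and the conjunction of an infinite sequence of equations.
3. **Self-reference** (§6). We construct an equation that compares a given tree with the tree describing the equation's own provability. This removes the need to measure derivations.

Step 1 uses the known fact that λω adds no equations to terms that have a normal form ([4, Proposition 4]; see also [3]). We prove it in §3, so no result of [3–6] is assumed.

**Sources of ideas.** Lemma 1 is essentially the reformulation in [5, §3]. Lemma 2 is the usual argument for Milner's context lemma [7], and a similar simulation occurs in [5, 6]. Simulating variables by terms of order zero is due to Barendregt [1, §17.3]. Using an enumerator to meet all premises of the ω-rule is Plotkin's idea [8], and a loop that exchanges two arguments appears in [6]. Step 3 combines the standard comparison of trees with self-reference in the style of Rosser and Shepherdson [10].

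## 2. Preliminaries

We write ≡ for identity up to renaming of bound variables, = for βη-convertibility, and $\twoheadrightarrow$ for βη-reduction. "Redex" and "normal form" refer to βη. Lists $\vec A$ may be empty. As usual, $I\equiv\lambda x.x$, $\Omega\equiv(\lambda x.xx)(\lambda x.xx)$, and $\underline n$ is the $n$-th Church numeral.

Every term is uniquely of the form $H\vec A$ with $H$ a variable or an abstraction. We call $H$ its **head**. **Weak head reduction** is the relation

$$(\lambda x.M)N\vec A\ \to_w\ M[N/x]\vec A.$$

It is deterministic, and is preserved by substitution and by appending arguments.

We use the following classical facts about the λ-calculus.

- **(F1)** βη-reduction is Church–Rosser. If $M\twoheadrightarrow N$, then $M\twoheadrightarrow_\beta N'\twoheadrightarrow_\eta N$ for some $N'$ [1, §§3.3, 15.1].
- **(F2)** If $M\twoheadrightarrow_\beta N$, then $M\twoheadrightarrow_w M'$ for some $M'$ as follows. Either $M'\equiv N$ is a variable, or $M'$ and $N$ are both abstractions or both applications, and the immediate subterms of $M'$ β-reduce to those of $N$. This is a form of standardization [1, §11.4].
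- **(F3)** If $M$ has a normal form, then $M\vec y\twoheadrightarrow_w v\vec A$ for some distinct fresh variables $\vec y$ and some variable $v$. Indeed, $M$ has a β-normal form, so its head reduction ends in some $\lambda\vec y.v\vec A$ [1, §§8.3, 15.1].
- **(F4)** Partial computable functions are λ-definable. There is a closed term $E$ such that $E\underline n=M$ whenever $n$ is the Gödel number of a closed term $M$ [1, §§8.1, 8.4].

The next two lemmas will be used together in §3, and again in §4.

**Lemma 1.** *Let ≈ be an equivalence relation on closed terms such that*

- *(i) $P\to_w Q$ implies $P\approx Q$;*
- *(ii) $P\approx Q$ if and only if $PZ\approx QZ$ for all closed $Z$;*
- *(iii) $P\approx Q$ implies $ZP\approx ZQ$ for all closed $Z$.*

*Then $P\simeq Q$ implies $P\approx Q$ for closed $P,Q$.*

*Proof.* Relate arbitrary terms $M,N$ when $M\sigma\approx N\sigma$ for every substitution σ of closed terms for all variables. This equivalence relation contains the β-axiom, is compatible with application, and is closed under the ω-rule.

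It is also compatible with abstraction. If $M,N$ are related, then (i) gives $(\lambda x.M)\sigma\,Z\approx(\lambda x.N)\sigma\,Z$ for every closed $Z$, and (ii) applies. Hence the relation contains ≃. ∎

In [6], λω is presented on closed terms only, by βη-conversion, symmetry, transitivity, rule (iii) and the ω-rule. That relation is contained in ≃ and satisfies (i)–(iii), so it agrees with ≃ on closed terms.

A **context** $C$ is a term that may contain any number of occurrences of a new constant □. For closed $P$, the term $C[P]$ is obtained by replacing all of them by $P$.

**Lemma 2.** *Fix closed $P,Q$. Write $M\rhd N$ if either $M\to_wN$, or $M\equiv Q\vec A$ and $N\equiv P\vec A$ for some $\vec A$. If $C[P]\twoheadrightarrow_w M$, there is a context $D$, whose head is not □, such that*

$$M\equiv D[P]\qquad\text{and}\qquad C[Q]\rhd^*D[Q].$$

*Proof.* Use induction on the length of the reduction. If $C\equiv\square\vec C$, replace it by $C'\equiv P\vec C$. This is allowed because $C'[P]\equiv C[P]$ and $C[Q]\rhd C'[Q]$. So assume the head of $C$ is not □.

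If the reduction is empty, take $D\equiv C$. Otherwise its first step is $C[P]\to_wC_1[P]$, where $C\to_wC_1$. Then $C[Q]\to_wC_1[Q]$, and the induction hypothesis applies to $C_1$. ∎

## 3. Terms with a normal form

Call a term **quiet** if every redex in it is Ω, and **tame** if it is convertible to a quiet term. Terms with a normal form are tame. A quiet term reduces only to itself, so by Church–Rosser every term convertible to it reduces to it. In particular, convertible quiet terms are identical.

**Lemma 3.** *Let $N$ be tame.*

- *(a) If $y$ is not free in $N$, then $Ny$ is tame.*
- *(b) $N$ β-reduces to a term all of whose subterms are tame.*
- *(c) $N[Z/x]$ is tame for $Z\in\{\Omega,\Omega\Omega\}$. If $M[Z/x]=N[Z/x]$ for both these $Z$, then $M=N$.*

*Proof.* (a) We may assume $N$ quiet. If $N$ is an abstraction, then $Ny$ reduces to its body with the bound variable renamed, and this is quiet. Otherwise $Ny$ is itself quiet.

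(b) By (F1), $N\twoheadrightarrow_\beta N'\twoheadrightarrow_\eta N''$ with $N''$ quiet. All subterms of $N''$ are tame. This property survives the η-expansion of a subterm $U$ to $\lambda y.Uy$: each subterm of the result is $y$, or is $Uy$ (tame by (a)), or is convertible to an old subterm. So $N'$ has the property.

(c) Both terms $Z$ are closed and neither is an abstraction. So for any term $U$, each redex of $U[Z/x]$ is either an Ω in a substituted copy of $Z$, or the instance $R[Z/x]$ of a redex $R$ of $U$. In the second case, $R[Z/x]\equiv\Omega$ exactly when $R\equiv\Omega$. It follows that:

- $U$ is quiet if and only if $U[Z/x]$ is quiet;
- every reduct of $U[Z/x]$ has the form $U'[Z/x]$ with $U\twoheadrightarrow U'$.

This proves the first assertion.

For the second, assume $N$ quiet. Then $M[\Omega/x]\twoheadrightarrow N[\Omega/x]$. After replacing $M$ by a reduct, we have $M[\Omega/x]\equiv N[\Omega/x]$. Thus $M$ is quiet, and so also $M[\Omega\Omega/x]\equiv N[\Omega\Omega/x]$.

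If $M\not\equiv N$, then at some position one of them has $x$ and the other has a subterm $U\not\equiv x$. Now $U[\Omega/x]\equiv\Omega$ forces $U\equiv\Omega$, contradicting $U[\Omega\Omega/x]\equiv\Omega\Omega$. ∎

**Proposition 4.** *If $P,Q$ are closed, $P\simeq Q$, and $P$ has a normal form, then $P=Q$. In particular, $\underline m\simeq\underline n$ only if $m=n$.*

*Proof.* For closed $P,Q$, let $P\approx Q$ mean:

> for every list $\vec A$ of possibly open terms, if $P\vec A$ or $Q\vec A$ is tame, then $P\vec A=Q\vec A$.

It suffices to check the hypotheses of Lemma 1. Clearly ≈ is an equivalence relation satisfying (i) and the "only if" half of (ii).

*The "if" half of (ii).* Suppose $PZ\approx QZ$ for all closed $Z$ and, by symmetry, that $P\vec A$ is tame. By Lemma 3(a) and η, we may assume $\vec A$ nonempty. We show $P\vec A=Q\vec A$ by induction on the number of free variables of $\vec A$.

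If there are none, use $PA_1\approx QA_1$. Otherwise substitute Ω and ΩΩ in turn for one of them. Both instances of $P\vec A$ are tame, so both instances of the equation hold by induction. Lemma 3(c) gives $P\vec A=Q\vec A$.

*Condition (iii).* Suppose $P\approx Q$. By symmetry, it suffices to show that $C[Q]=C[P]$ whenever $C[P]$ is tame. By Lemma 3(b), this follows from:

> If all subterms of $N$ are tame and $C[P]\twoheadrightarrow_\beta N$, then $C[Q]=N$.

We prove this for all $C$ by induction on $N$. Take $C[P]\twoheadrightarrow_wM'$ as in (F2). Lemma 2 gives $M'\equiv D[P]$ and $C[Q]\rhd^*D[Q]$, with $D\not\equiv\square$. So $D$ has the same outermost constructor as $N$. If $N$ is a variable, then $D\equiv N$. Otherwise the induction hypothesis applies to the immediate subterms. In both cases $D[Q]=N$.

Convertibility to $N$ passes backwards along each ▷-step. This is clear for $\to_w$. For the other kind of step, $P\vec A=N$ makes $P\vec A$ tame, so $Q\vec A=P\vec A$. Hence $C[Q]=N$. ∎

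## 4. The orbit lemma

Recall that $W\equiv\lambda wfx.wwf(fx)$ and $L\equiv WW$. The weak head reduction of $LFY\vec A$ repeats the following three steps forever:

$$
\begin{aligned}
WWFY\vec A&\to_w(\lambda fx.WWf(fx))FY\vec A\\
&\to_w(\lambda x.WWF(Fx))Y\vec A\\
&\to_w WWF(FY)\vec A.
\end{aligned}\tag{1}
$$

By (F3), therefore, no term $WW\vec A$ has a normal form.

**Lemma 5 (orbit lemma).** *For closed $F,X,Y$,*

$$LFX\simeq LFY\iff F^mX\simeq F^nY\text{ for some }m,n\ge0.$$

*Proof.* The implication ⇐ follows from (1).

For ⇒, let $\mathcal B$ be the set of closed terms that can be written as $U\,V\,G\,N\,\vec A$ with

$$U\simeq W,\qquad V\simeq W,\qquad G\simeq F,\qquad N\simeq F^mX\ \text{ for some }m.$$

Let $\vec I$ range over finite lists of copies of $I$, and put

$$\mathcal S=\{M\text{ closed}: M\vec I\twoheadrightarrow_w M'\text{ for some }\vec I\text{ and some }M'\in\mathcal B\}.$$

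Then $LFX\in\mathcal B\subseteq\mathcal S$. Since $\mathcal B$ is closed under appending closed arguments,

$$M\in\mathcal S\iff MI\in\mathcal S.\tag{2}$$

**Step 1: if $M$ is closed and $M\to_wM'$, then $M\in\mathcal S\iff M'\in\mathcal S$.**

The implication ⇐ is immediate. For ⇒, since $\to_w$ is deterministic, it suffices to show that each member of $\mathcal B$, applied to a suitable $\vec I$, returns to $\mathcal B$ after at least one step.

Let $UVGN\vec A\in\mathcal B$ be as above. Proposition 4 gives $U=W$, so $Uwfx$ has the normal form $wwf(fx)$. By (F3) and Church–Rosser,

$$Uwfx\,\vec y\ \twoheadrightarrow_w\ w\,U_1U_2U_3\,\vec B,\qquad\text{with } U_1=w,\quad U_2=f,\quad U_3=fx.$$

This takes at least one step, because $U$ is closed. Choose $\vec I$ as long as $\vec y$. Substitute $V,G,N$ for $w,f,x$, substitute an initial part of the list $\vec A\vec I$ for $\vec y$, and append the rest of that list. We obtain a nonempty reduction

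$$UVGN\vec A\vec I\ \twoheadrightarrow_w\ V\,V'G'N'\vec A',\qquad\text{with } V'=V,\quad G'=G,\quad N'=GN.$$

Since $GN\simeq F^{m+1}X$, the last term is in $\mathcal B$.

**Step 2: if $P,Q$ are closed and $P\simeq Q$, then $P\in\mathcal S\iff Q\in\mathcal S$.**

For closed $P,Q$, let $P\approx Q$ now mean:

> $P\simeq Q$, and $P\vec A\in\mathcal S\iff Q\vec A\in\mathcal S$ for every list $\vec A$ of closed terms.

This is an equivalence relation, and we check the hypotheses of Lemma 1. Condition (i) follows from Step 1. Condition (ii) follows from the ω-rule, with (2) covering the empty list.

For (iii), suppose $P\approx Q$ and $ZP\vec A\in\mathcal S$. By symmetry it suffices to show $ZQ\vec A\in\mathcal S$. Choose $\vec I$ such that $ZP\vec A\vec I$ weak head reduces to a member of $\mathcal B$. Lemma 2 gives a context $D$, whose head is not □, with

$$D[P]\in\mathcal B,\qquad ZQ\vec A\vec I\ \rhd^*\ D[Q].$$

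Because its head is not □, the context $D$ has as many arguments as $D[P]$. So the decomposition witnessing $D[P]\in\mathcal B$ comes from a decomposition $D\equiv D_1D_2D_3D_4\vec D$. We have $D_i[Q]\simeq D_i[P]$, and therefore $D[Q]\in\mathcal B$.

All terms in the ▷-chain are closed. Membership in $\mathcal S$ passes backwards along the chain, by Step 1 and $P\approx Q$. Thus $ZQ\vec A\vec I\in\mathcal S$, and (2) gives $ZQ\vec A\in\mathcal S$.

**Step 3: conclusion.**

Suppose $LFX\simeq LFY$. Then $LFY\in\mathcal S$ by Step 2. So some $LFY\vec I$ has a weak head reduct $UVGN\vec A$ as in the definition of $\mathcal B$. By Proposition 4, $U$ has a normal form.

This reduct has one of the first three shapes in (1), with some $F^nY$ in place of $Y$. The term $U$ is an initial segment of it, that is, its head followed by some of its first arguments. Apart from the leading $W$ of the first shape, every such segment is convertible to a term $WW\vec B$, and so has no normal form. Hence $U$ is that leading $W$. It follows that $F^nY\equiv N\simeq F^mX$ for some $m$. ∎

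## 5. Disjunctions and conjunctions of equations

Write $\langle M_1,\dots,M_r\rangle$ for $\lambda p.\,pM_1\cdots M_r$, with $p$ fresh. Applying projections shows that two tuples of the same length are related by ≃ exactly when their corresponding components are.

Define

$$\mathsf{Swap}\equiv\lambda p.\,p(\lambda ab.\langle b,a\rangle),\qquad \{M,N\}\equiv L\,\mathsf{Swap}\,\langle M,N\rangle.$$

By the orbit lemma, this is an unordered pair: for closed terms, $\{M,N\}\simeq\{M',N'\}$ exactly when $\langle M,N\rangle\simeq\langle M',N'\rangle$ or $\langle M,N\rangle\simeq\langle N',M'\rangle$.

Put $O\equiv\lambda abpq.\{\langle a,p\rangle,\langle b,q\rangle\}$. For closed $A,B,P,Q$, the two ways of matching $\{\langle A,P\rangle,\langle B,Q\rangle\}$ with $\{\langle B,P\rangle,\langle A,Q\rangle\}$ give

$$OABPQ\simeq OBAPQ\iff A\simeq B\ \text{ or }\ P\simeq Q.\tag{3}$$

**Lemma 6.** *There are closed terms $\mathsf{Ex}_0,\mathsf{Ex}_1,\mathsf{All}_0,\mathsf{All}_1$ such that, for all closed $P,Q$,*

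$$
\begin{aligned}
\mathsf{Ex}_0PQ\simeq\mathsf{Ex}_1PQ&\iff\exists k\ \ P\underline k\simeq Q\underline k,\\
\mathsf{All}_0PQ\simeq\mathsf{All}_1PQ&\iff\forall k\ \ P\underline k\simeq Q\underline k.
\end{aligned}
$$

*Proof.* **Disjunction.** We iterate (3), keeping a counter. With $\mathsf{succ}$ the successor on numerals, put

$$
\begin{aligned}
\mathsf{Next}&\equiv\lambda pqu.\,u\bigl(\lambda kab.\langle\mathsf{succ}\,k,\ Oab(pk)(qk),\ Oba(pk)(qk)\rangle\bigr),\\
\mathsf{Ex}_0&\equiv\lambda pq.\,L(\mathsf{Next}\,pq)\langle\underline0,\underline0,\underline1\rangle,\\
\mathsf{Ex}_1&\equiv\lambda pq.\,L(\mathsf{Next}\,pq)\langle\underline0,\underline1,\underline0\rangle.
\end{aligned}
$$

After $n$ applications of $\mathsf{Next}\,PQ$, the two initial triples become $\langle\underline n,A_n,B_n\rangle$ and $\langle\underline n,B_n,A_n\rangle$, where $A_0\equiv\underline0$, $B_0\equiv\underline1$, and

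$$A_{n+1}\equiv OA_nB_n(P\underline n)(Q\underline n),\qquad B_{n+1}\equiv OB_nA_n(P\underline n)(Q\underline n).$$

By Proposition 4, triples with different counters are not related by ≃. So the orbit lemma shows that $\mathsf{Ex}_0PQ\simeq\mathsf{Ex}_1PQ$ exactly when $A_n\simeq B_n$ for some $n$. Since $A_0\not\simeq B_0$, induction using (3) shows that $A_n\simeq B_n$ exactly when $P\underline k\simeq Q\underline k$ for some $k<n$.

**Conjunction.** Using a fixed-point combinator, choose a closed term $\mathsf{List}$ with

$$\mathsf{List}\,p\,\underline0=I,\qquad\mathsf{List}\,p\,\underline{n+1}=\langle p\underline n,\ \mathsf{List}\,p\,\underline n\rangle.$$

With the enumerator $E$ of (F4), put

$$\mathsf{All}_j\equiv\lambda pqz.\ \mathsf{Ex}_j\,\bigl(\lambda n.\langle z,\mathsf{List}\,p\,n\rangle\bigr)\,\bigl(\lambda n.\langle En,\mathsf{List}\,q\,n\rangle\bigr)\qquad(j=0,1).$$

By the ω-rule and the first part, $\mathsf{All}_0PQ\simeq\mathsf{All}_1PQ$ is equivalent to

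$$\forall\text{ closed }Z\ \ \exists n\ \bigl(Z\simeq E\underline n\ \text{ and }\ \forall k<n\ \ P\underline k\simeq Q\underline k\bigr).\tag{4}$$

If $P\underline k\simeq Q\underline k$ for all $k$, then (4) holds because $E$ enumerates all closed terms.

Conversely, assume (4) and fix $k$. The numerals lie in infinitely many ≃-classes, so some closed $Z$ is related to none of $E\underline0,\dots,E\underline k$. The witness $n$ for this $Z$ exceeds $k$. Hence $P\underline k\simeq Q\underline k$. ∎

## 6. Proof of the theorem

Identify equations between closed terms with natural numbers by an effective bijection, and let $\mathrm{Th}$ be the set of those that hold in λω.

**Upper bound.** We have $M\simeq N$ exactly when $(M,N)$ belongs to every relation closed under the defining rules of λω. Being closed under these rules is an arithmetical property of a relation. Hence $\mathrm{Th}$ is $\Pi^1_1$.

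**Expressing ∀∃.** Let $(\varphi_i)$ be the standard enumeration of the binary partial computable functions. There is a total computable function $g$ such that, whenever $\varphi_i$ is total,

$$g(i)\in\mathrm{Th}\iff\forall m\,\exists n\ \ \varphi_i(m,n)\in\mathrm{Th}.\tag{5}$$

Indeed, (F4) gives closed terms $P,Q$ such that $P\,\underline i\,\underline m\,\underline n$ and $Q\,\underline i\,\underline m\,\underline n$ convert to the two sides of the equation $\varphi_i(m,n)$ whenever it is defined. Put $X_j\equiv\lambda m.\,\mathsf{Ex}_j(P\,\underline i\,m)(Q\,\underline i\,m)$. Let $g(i)$ be the equation between $\mathsf{All}_0X_0X_1$ and $\mathsf{All}_1X_0X_1$. Lemma 6 gives (5).

**The reduction.** Let $Y\subseteq\mathbb N$ be any $\Pi^1_1$ set. Kleene's normal form theorem [9, Ch. 16], applied to both $Y$ and $\mathrm{Th}$, gives uniformly computable trees $T_y,S_e\subseteq\mathbb N^{<\omega}$ such that

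$$
\begin{aligned}
y\in Y&\iff T_y\text{ has no infinite branch},\\
e\in\mathrm{Th}&\iff S_e\text{ has no infinite branch}.
\end{aligned}
$$

Write ε for the empty sequence and $tm$ for the sequence $t$ extended by $m$. Let ⊤ be the equation $(\underline0,\underline0)$ and ⊥ the equation $(\underline0,\underline1)$. Then $\top\in\mathrm{Th}$ and $\bot\notin\mathrm{Th}$.

By the recursion theorem [9, Ch. 11], there is a total computable function $h$ such that $h(y,t,s)=g(i)$, where $i$ is an index of the function

$$
(m,n)\longmapsto
\begin{cases}
\top&\text{if }tm\notin T_y,\\
\bot&\text{if }tm\in T_y\text{ and }sn\notin S_{h(y,\varepsilon,\varepsilon)},\\
h(y,tm,sn)&\text{otherwise.}
\end{cases}
$$

In detail, from $y,t,s$ and any proposed index $j$ for $h$, the s-m-n theorem computes an index $i(j,y,t,s)$ of the displayed function without running program $j$. Choose $j$ to be an index of $(y,t,s)\mapsto g(i(j,y,t,s))$. This function $h$ is total. Therefore the displayed functions are total too, and (5) applies to them.

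Fix $y$ and put $e=h(y,\varepsilon,\varepsilon)$. Write $t\preceq s$ for $h(y,t,s)\in\mathrm{Th}$. By (5),

$$t\preceq s\iff\forall m\,\Bigl(tm\in T_y\ \Rightarrow\ \exists n\,\bigl(sn\in S_e\text{ and }tm\preceq sn\bigr)\Bigr).\tag{6}$$

*Suppose $e\in\mathrm{Th}$.* Then $\varepsilon\preceq\varepsilon$, and $S_e$ has no infinite branch. If $T_y$ had an infinite branch, repeated use of (6) along it would produce one in $S_e$. So $T_y$ has none, and $y\in Y$.

*Suppose $e\notin\mathrm{Th}$.* Then $\varepsilon\not\preceq\varepsilon$, and $S_e$ has an infinite branch $\varepsilon=s_0,s_1,s_2,\dots$. Put $t_0=\varepsilon$. Given $t_k\not\preceq s_k$, (6) supplies a one-step extension $t_{k+1}\in T_y$ of $t_k$ with $t_{k+1}\not\preceq s_{k+1}$. This produces an infinite branch of $T_y$, so $y\notin Y$.

Thus $y\in Y\iff h(y,\varepsilon,\varepsilon)\in\mathrm{Th}$. Every $\Pi^1_1$ set is therefore many-one reducible to $\mathrm{Th}$. ∎
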